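\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[The porous medium equation with large oscillating data]{The porous medium equation with large oscillating initial data on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grillo, Muratori and Punzo solved the porous medium equation on Cartan-Hadamard manifolds for data bounded by $H^{1/(m-1)}$, where $H$ is a power of the distance determined by the curvature. We prove existence and uniqueness when one adds to such a datum the Laplacian of any continuous function bounded by $H^{m/(m-1)}$. The new data may grow arbitrarily fast and need not be measures, yet the solution obeys the original bound at each positive time. The condition on the data is also necessary, and the size of the solution for small times is determined up to constants. The uniqueness result is optimal. Consider the class $t|u|^m\le C\omega(t)H^{m/(m-1)}$, with $\omega$ concave. If $\int_0^1\omega(t)\,dt/t$ is finite, solutions in this class are unique. If it is infinite, every distribution is the initial datum of infinitely many global solutions in the class, all bounded at positive times. No upper curvature bound is needed, and a suitable $H$ exists on every stochastically complete manifold.
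\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{cp}
\begin{cases}
u_t=\Delta(u^m) & \text{in } M\times(0,T),\\
u=u_0 & \text{on } M\times\{0\},
\end{cases}
\end{equation}
where $M$ is a noncompact Riemannian manifold, $m>1$ and $u^m:=|u|^{m-1}u$. We ask how large a sign-changing datum $u_0$ can be, and in which class it determines the solution.

On $\R^N$, B\'enilan, Crandall and Pierre \cite{BCP} solved \eqref{cp} when the averages of $|u_0|$ over balls of radius $R$ centred at the origin grow at most like $R^{2/(m-1)}$. Aronson and Caffarelli \cite{AC} proved that this is necessary for nonnegative solutions. Weighted versions are in \cite{MPe,GMPS}. On manifolds, finite measures are treated in \cite{GMP3}, and nonnegative Ricci curvature in \cite{GMoP}.

Our starting point is the work of Grillo, Muratori and Punzo \cite{GMP1}. Let $M$ be a Cartan-Hadamard manifold and let $\rho$ be the distance from a point $o$. Suppose that the radial Ricci curvature satisfies
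\begin{equation}\label{ric}
\mathrm{Ric}_o\ge -C_0(1+\rho)^\gamma ,\qquad\text{and set}\quad \sigma:=\min\{(2-\gamma)/2,\,2\}.
\end{equation}
For $\gamma<2$ they prove \cite[Theorems 2.2 and 2.3]{GMP1} that \eqref{cp} has a local solution if
\begin{equation}\label{old}
|u_0|\le C(1+\rho)^{\frac{\sigma}{m-1}},
\end{equation}
and that it is the only solution satisfying a bound of this form uniformly in time. The case $\gamma=2$ is studied in \cite{MP}. In \cite{GMP2} existence is extended to general curvature bounds, and uniqueness is obtained under additional geometric assumptions. In these results the hypothesis is a pointwise bound on $|u_0|$. Under matching upper curvature bounds, the exponent in \eqref{old} cannot be raised for nonnegative solutions \cite[Corollary 2.6]{GMP1}.

\smallskip

We show that for signed data the quantity to be bounded is a \emph{potential} of $u_0$. In the setting of \eqref{ric} with $\gamma<2$, our results are as follows.

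Theorem \ref{exi} gives a solution whenever
\begin{equation}\label{new}
u_0=f+\Delta z,\qquad |f|\le C(1+\rho)^{\frac{\sigma}{m-1}},\qquad z\in C(M),\quad |z|\le C(1+\rho)^{\frac{\sigma m}{m-1}} .
\end{equation}
For small times it satisfies $|u|\le Ct^{-1/m}(1+\rho)^{\sigma/(m-1)}$, so it enters the class \eqref{old} instantly. The lower bound on the existence time has the same form as in \cite{GMP1}, which is the case $z=0$. Condition \eqref{new} allows $|u_0|$ to grow at any rate. Theorem \ref{uni} gives uniqueness among the solutions for which $\int_0^tu^m\,d\tau$ converges locally uniformly and grows at most like $z$ in \eqref{new}. Theorem \ref{char} shows that the data of these solutions are \emph{exactly} those in \eqref{new}.

We then determine how far the uniqueness class of \cite{GMP1} can be enlarged near $t=0$. For instance, consider the solutions with
\begin{equation}\label{rate}
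|u(x,t)|\le C\,t^{-\theta}(1+\rho(x))^{\frac{\sigma}{m-1}} ,
\end{equation}
so that \cite{GMP1} deals with $\theta=0$. For $\theta<1/m$ they are unique, and their data are characterized by an explicit inequality (Corollary \ref{power}). For $\theta\ge1/m$, \emph{every distribution} on $M$ is the datum of infinitely many of them. The exact threshold is a Dini condition (Theorem \ref{flex} and Corollary \ref{dich}). To our knowledge this is new even on $\R^N$. V\'azquez \cite{V2} had given a nonuniqueness example on hyperbolic space, based on an unbounded wave arriving from infinity. The solutions of Theorem \ref{flex} are instead bounded at every positive time.

\smallskip

Our proofs work with the dual equation $w_t=(\Delta w)^m$. This equation and its maximum principle are classical, see \cite{BHV,V1}. So are the use of potentials for uniqueness \cite{Pi} and the theory for data in $H^{-1}$ \cite{Br}. The smoothing estimate adapts the scaling argument of B\'enilan and Crandall \cite{BC}. In the nonuniqueness proof, oscillations of ever higher frequency create a low-frequency profile in zero time. For the Navier--Stokes equations, such inverse cascades are due to Coiculescu and Palasek \cite{CP} and to Cheskidov, Dai and Palasek \cite{CDP}. We borrow this general idea. Here the cascade is driven by the fact that the dual equation does not conserve the mean of a periodic function.

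Section \ref{stat} contains the assumptions and the statements. Existence is proved in Section \ref{sexi}, uniqueness and the characterization of the data in Section \ref{suni}, and nonuniqueness in Section \ref{sflex}.

\section{Assumptions, functional setting and statements of the main results}\label{stat}

We write $\mu$ for the Riemannian measure and $\|\cdot\|_q$ for the $L^q$ norm. Throughout,
\[
p:=\frac m{m-1},\qquad\text{so that}\quad p-1=\frac1{m-1}.
\]

\subsection{Main assumption and examples}
All our results are proved under the following hypothesis, which we shall not repeat:
\begin{equation}\tag{H}\label{H}
\begin{cases}
M \text{ is connected and noncompact, without boundary, of dimension } N\ge1;\\
H:M\to[1,\infty)\text{ is continuous and has compact sublevel sets};\\
\Delta H^{p+1}\le H^p \text{ in the barrier sense.}
\end{cases}
\end{equation}
The last line means that near each $x_0$ there is a $C^2$ function $\tilde H\ge H$ with $\tilde H(x_0)=H(x_0)$ and $\Delta\tilde H^{p+1}\le\tilde H^p$. For $0\le\nu\le p+1$ and $r\ge0$, both $\tilde H^\nu$ and $(\tilde H+r)^{p+1}$ are concave nondecreasing functions of $\tilde H^{p+1}$. Hence
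\begin{equation}\label{pow}
\Delta \tilde H^\nu\le \tilde H^{\nu-1},\qquad \Delta(\tilde H+r)^{p+1}\le(\tilde H+r)^p .
\end{equation}
In particular $H+r$ satisfies \eqref{H} too.

\begin{lem}\label{ex}
Let $M$ be connected and noncompact, with $N\ge2$. Then \eqref{H} holds in the following cases.
\begin{enumerate}[\rm(a)]
\item $M$ is complete and \eqref{ric} holds with $\gamma\le2$. One can take $H$ comparable to $(1+\rho)^\sigma$ if $\gamma<2$, and to $\log(2+\rho)$ if $\gamma=2$.
\item $M$ is complete, $\mathrm{Ric}_o\ge-(N-1)\psi''(\rho)/\psi(\rho)$ for a smooth nondecreasing $\psi$ with $\psi(0)=0$ and $\psi'(0)=1$, and
\[
h(r):=\int_0^r\psi(s)^{1-N}\int_0^s\psi(t)^{N-1}\,dt\,ds
\]
is unbounded. One can take $H$ comparable to $1+h(\rho)$.
\item $M$ is stochastically complete, for a suitable $H$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $h\ge0$, $\Delta h\le C$ and $|\nabla h|^2\le C(1+h)$. For small $c>0$, the function $H=1+ch$ then satisfies $\Delta H^{p+1}\le cC(p+1)^2H^p\le H^p/2$.

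In case (a), Laplacian comparison gives $\Delta\rho\le C\rho^{-1}(1+\rho)^{2-\sigma}$ off the cut locus, as in \cite[Lemma 3.3]{GMP1}. So we can use $h=(1+\rho^2)^{\sigma/2}$, or $h=\log(1+\rho^2)$ if $\gamma=2$. In case (b), $h''+(N-1)\psi'h'/\psi=1$. Hence $\Delta h(\rho)\le1$ and $h''\le1$, and the latter gives $(h')^2\le2h$. At a cut point we replace $\rho$ by Calabi's smooth upper barrier \cite{Ca}. It has unit gradient and satisfies the comparison inequality up to an arbitrarily small error.

In case (c), take a smooth relatively compact exhaustion $\Omega_n$. Let $v_n$ be the continuous function with $\Delta v_n=v_n$ in $\Omega_n$ and $v_n=1$ elsewhere. The $v_n$ decrease to a bounded nonnegative solution of $\Delta v=v$ on $M$, which vanishes by \cite[Theorem 6.2]{Gr}. After passing to a subsequence, $G:=1+\sum v_n$ converges locally uniformly, and it has compact sublevel sets. Replacing by $1$ the terms with $x_0\notin\Omega_n$ gives a smooth upper barrier $\tilde G$ at $x_0$ with $\Delta\tilde G\le\tilde G$. So we can take $H^{p+1}=1+\log G$.
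\end{proof}

Cases (a) and (b) include the settings of the existence theorems in \cite{GMP1} and \cite{GMP2}. On a stochastically incomplete manifold even bounded solutions are not unique \cite{GIMP}, so the class of manifolds in (c) cannot be enlarged.

\subsection{Functional setting}
For $r\ge0$ put
\[
\|f\|_{X,r}:=\big\|(H+r)^{1-p}f\big\|_\infty,\qquad \|z\|_{Y,r}:=\big\|(H+r)^{-p}z\big\|_\infty .
\]
We omit $r$ when $r=0$. Let $X$ be the space of measurable $f$ with $\|f\|_X<\infty$. This is the space of data in \cite{GMP1,GMP2}. Let $Y$ be the space of \emph{continuous} $z$ with $\|z\|_Y<\infty$. As $r\to\infty$ the two norms decrease to
\[
[f]_X:=\operatorname*{ess\,lim\,sup}_{x\to\infty}\frac{|f(x)|}{H(x)^{p-1}},\qquad [z]_Y:=\limsup_{x\to\infty}\frac{|z(x)|}{H(x)^{p}} .
\]
Our space of data is
\[
\mathcal Z:=\{f+\Delta z:\ f\in X,\ z\in Y\}\subset\mathcal D'(M).
\]
For $t>0$ and $u_0\in\mathcal D'(M)$ we set
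\[
\mathcal K(t,u_0):=\inf\big\{t\|f\|_X^m+\|z\|_Y:\ u_0=f+\Delta z,\ f\in X,\ z\in Y\big\},
\]
which is finite exactly when $u_0\in\mathcal Z$.

\subsection{Existence and uniqueness results}

\begin{den}
Let $0<T\le\infty$. A \emph{solution on $(0,T)$} is a distributional solution $u\in L^\infty_\loc(M\times(0,T))$ of $u_t=\Delta(u^m)$ such that $\|u(t)\|_X$ is essentially bounded on compact subintervals of $(0,T)$. It has \emph{datum} $u_0\in\mathcal D'(M)$ if $u(t)\to u_0$ in $\mathcal D'(M)$ as $t\to0$.
\end{den}

We always use the representative of $u$ that is weakly$^*$ continuous in time. Then $\|u(t)\|_X$ is lower semicontinuous, so an upper bound by a continuous function of $t$ holds everywhere once it holds almost everywhere. Moreover
\begin{equation}\label{int}
u(t)-u(s)=\Delta\int_s^tu^m\,d\tau\qquad\text{for all }0<s<t<T .
\end{equation}
The integral has locally bounded Laplacian. It is therefore continuous and belongs to $Y$.

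\begin{den}
A solution is \emph{tame} if, as $s,t\to0$, the function $\int_s^tu^m\,d\tau$ stays bounded in $Y$ and tends to $0$ locally uniformly. In this case we put
\[
V_u(t):=\lim_{s\to0}\int_s^tu^m\,d\tau\in Y,\qquad V_u(0):=0 .
\]
\end{den}

The function $V_u$ is continuous on $M\times[0,T)$. A solution is tame whenever $\|u(t)\|_X^m$ is integrable near $t=0$. In particular, the solutions in the uniqueness class of \cite{GMP1} are tame.

\begin{thm}[Existence]\label{exi}
There are $c,C>0$, depending only on $m$, with the following property. If $u_0=f+\Delta z$ with $f\in X$ and $z\in Y$, then there is a tame solution with datum $u_0$ on $(0,T)$, where
\[
T=c\,\big([f]_X+[z]_Y\big)^{1-m}.
\]
In particular it is global if $[f]_X=[z]_Y=0$. For all $r\ge0$ and $0<t<c\,(\|f\|_{X,r}+\|z\|_{Y,r})^{1-m}$,
\begin{equation}\label{smooth}
t\|u(t)\|_{X,r}^m+\|V_u(t)\|_{Y,r}\le C\big(t\|f\|_{X,r}^m+\|z\|_{Y,r}\big).
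\end{equation}
\end{thm}

\begin{thm}[Uniqueness]\label{uni}
Two tame solutions on $(0,T)$ with the same datum coincide.
\end{thm}

\begin{thm}[Characterization of the data]\label{char}
Every tame solution $u$ has a datum $u_0$, and $u_0\in\mathcal Z$. Thus a distribution is the datum of a tame solution if and only if it belongs to $\mathcal Z$. Moreover, for all sufficiently small $t$,
\begin{equation}\label{two}
\mathcal K(t,u_0)\le t\|u(t)\|_X^m+\|V_u(t)\|_Y\le C\,\mathcal K(t,u_0),
\end{equation}
where $C$ depends only on $m$.
\end{thm}

For the classes \eqref{rate} this gives a criterion that can be tested directly on $u_0$.

\begin{cor}[Power rates]\label{power}
Let $0\le\theta<1/m$ and $\vartheta:=\theta/(1-(m-1)\theta)\in[0,1)$. For $u_0\in\mathcal D'(M)$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $u_0$ is the datum of a solution with $\|u(t)\|_X=O(t^{-\theta})$ as $t\to0$;
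\item $\mathcal K(t,u_0)\le Ct^{1-m\theta}$ for some $C$ and all $t\in(0,1]$;
\item for some $C$ and all $\phi\in C_c^\infty(M)$,
\[
|\langle u_0,\phi\rangle|\le C\,\|H^{p-1}\phi\|_1^{1-\vartheta}\big(\|H^{p-1}\phi\|_1+\|H^p\Delta\phi\|_1\big)^{\vartheta}.
\]
\end{enumerate}
The solution in {\rm(a)} is unique.
\end{cor}

\begin{oss}\rm
For any smooth $h$, the datum $u_0=\Delta(\sin h)$ has a global tame solution. At the points where $\sin h=\pm1$ we have $|u_0|=|\nabla h|^2$, which can grow as fast as we like.

As a second example take $u_0=\rho^\beta\sin\rho$, with $\beta>0$, on $\mathbb H^N$, where $H$ is comparable to $1+\rho$. Condition \eqref{old} requires $\beta\le1/(m-1)$. A tame solution exists if and only if $\beta\le m/(m-1)$, and it is global if $\beta<m/(m-1)$. Indeed, for large $\rho$,
\[
\Delta(\rho^\beta e^{i\rho})=(i(N-1)-1)\rho^\beta e^{i\rho}+O(\rho^{\beta-1}),
\]
so $u_0=f+\Delta z$ with $f=O(\rho^{\beta-1})$ and $z=O(\rho^\beta)$. Conversely, test $u_0$ against isometric copies of a nonnegative bump, supported in unit balls centred where $\sin\rho=1$. This shows that $u_0\in\mathcal Z$ forces $\beta\le p$.
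\end{oss}

\subsection{Nonuniqueness and optimality results}
Let $\omega:(0,\infty)\to(0,\infty)$ be concave, and put
\[
g(t):=\Big(\frac{\omega(t)}t\Big)^{1/m},\qquad \omega^*(t):=\int_0^t\frac{\omega(s)}s\,ds .
\]
Then $\omega$ is nondecreasing, $g$ is nonincreasing and $\omega\le\omega^*$. Let $\mathcal S_\omega$ be the class of solutions with $\|u(t)\|_X=O(g(t))$ as $t\to0$. The uniqueness class of \cite{GMP1} corresponds to $\omega(t)=t$.

\begin{thm}[Nonuniqueness]\label{flex}
Assume that $\omega^*(1)=\infty$. Let $u_0\in\mathcal D'(M)$, let $\bar u$ be any bounded solution on $(0,\infty)$, and let $\eps>0$. Then there is a solution $u$ on $(0,\infty)$ with datum $u_0$ such that
\begin{align}
\|u(t)\|_\infty&\le C\|\bar u\|_\infty+\eps g(t) &&\text{for all }t>0,\label{f1}\\
\Big|\int_M(u(t)-\bar u(t))\,\phi\,d\mu\Big|&\le\eps\|\Delta\phi\|_1 &&\text{for all }t\ge\eps,\ \phi\in C_c^\infty(M),\label{f2}
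\end{align}
where $C$ depends only on $m$. If $u_0$ is the Laplacian of a function in $L^q_\loc(M)$, with $1\le q<\infty$, one can also require that
\begin{equation}\label{f3}
\int_0^1\|u^m(t)\|_{L^q(K)}\,dt<\infty\qquad\text{for every compact }K\subset M .
\end{equation}
\end{thm}

On a connected noncompact manifold, $\Delta$ maps $\mathcal D'(M)$ onto itself \cite{Ma}. By elliptic regularity, \eqref{f3} is therefore available with $q=1$ for every signed Radon measure, and with any finite $q$ for $u_0\in L^\infty_\loc(M)$. In these cases $u$ and $u^m$ are locally integrable up to $t=0$. So the usual very weak formulation of \eqref{cp}, with test functions in $C_c^\infty(M\times[0,\infty))$, holds with absolutely convergent integrals.

\begin{cor}[Dini dichotomy]\label{dich}
\mbox{}
\begin{enumerate}[\rm(i)]
\item Let $\omega^*(1)<\infty$. Then solutions in $\mathcal S_\omega$ are determined by their data. For $u_0$ to be the datum of such a solution, it is sufficient that $\mathcal K(t,u_0)=O(\omega(t))$ and necessary that $\mathcal K(t,u_0)=O(\omega^*(t))$, as $t\to0$.
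\item Let $\omega^*(1)=\infty$. Then every $u_0\in\mathcal D'(M)$ is the datum of infinitely many global solutions in $\mathcal S_\omega$.
\end{enumerate}
\end{cor}

\begin{oss}\rm
For example, the bound $\|u(t)\|_X^m=O(t^{-1}|\log t|^{-\beta})$ gives uniqueness if and only if $\beta>1$. The two conditions on $u_0$ in (i) coincide when $\omega^*=O(\omega)$. For the other Dini moduli we do not describe the data of $\mathcal S_\omega$ exactly, and the exact statement is \eqref{two}. Note also that a Dirac mass is not in $\mathcal Z$ when $N\ge2$. Thus Theorem \ref{exi} complements the results for measure data in \cite{BCP,GMP3} and does not contain them.
\end{oss}

\section{Existence: proofs}\label{sexi}

\subsection{Outline of the strategy}
If $u$ has datum $f+\Delta z$, then $Z=z+V_u$ satisfies $u=f+\Delta Z$ and $Z_t=u^m$. Differences of such potentials solve linear equations in nondivergence form, because for real $\xi,\eta$
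\begin{equation}\label{lin}
\xi^m-\eta^m=a(\xi,\eta)(\xi-\eta),\qquad 0\le a(\xi,\eta)\le m\big(|\xi|^{m-1}+|\eta|^{m-1}\big),
\end{equation}
with $a$ continuous. We first prove a weighted maximum principle for these equations, which needs only the integrability in time of $\|u(t)\|_X^{m-1}$. Comparing $Z$ with a rescaling of itself gives $\|u(t)\|_X^m\le C/t$, and this supplies the required integrability. We then pass to the limit from bounded data.

We use one standard existence result: every bounded, compactly supported datum has a bounded solution on $(0,\infty)$. It is a limit of solutions of homogeneous Dirichlet problems on an exhaustion of $M$, as in \cite[Chapters 5 and 9]{V1}. These are bounded by $\|u_0\|_\infty$, and the energy estimates make them compact in $L^2_\loc$.

\subsection{Stability of potentials}

\begin{lem}\label{mp}
Let $0\le\nu<p+1$ and $T<\infty$. Let $\zeta\in C(M\times[0,T])$, with $H^{-\nu}\zeta$ bounded and $\zeta_t,\Delta\zeta\in L^\infty_\loc(M\times(0,T])$. Suppose that almost everywhere
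\[
|\zeta_t-a\Delta\zeta|\le B(t)H^\nu,\qquad 0\le a\le A(t)H,
\]
where $a$ is measurable and $A,B\in L^1(0,T)\cap L^\infty_\loc((0,T])$. Then, for $0\le t\le T$,
\[
\|H^{-\nu}\zeta(t)\|_\infty\le e^{\int_0^tA}\Big(\|H^{-\nu}\zeta(0)\|_\infty+\int_0^tB\Big).
\]
If $\nu=0$, the exponential factor can be omitted.
\end{lem}
\begin{proof}
Let $k(t)$ be the claimed bound. Then $k'\ge Ak+B$ if $\nu>0$, and $k'=B$ if $\nu=0$. For $\delta>0$ set
\[
\Theta:=k(t)H^\nu+\delta\big(e^{\int_0^tA}H^{p+1}+t\big).
\]
By symmetry it suffices to prove $\zeta\le\Theta$. The difference $\zeta-\Theta$ is negative at $t=0$ and outside a compact set. If it is positive somewhere, it has a maximum point $(x_0,t_0)$ with $t_0>0$.

Replace $H$ by its barrier $\tilde H$ at $x_0$ in the definition of $\Theta$. In a small coordinate cylinder $Q=\{|x-x_0|<r\}\times(t_0-r,t_0]$, the point $(x_0,t_0)$ is still a maximum point. By \eqref{pow}, $\Theta_t-a\Delta\Theta\ge B\tilde H^\nu+\delta$ in $Q$. Hence $(\partial_t-a\Delta)(\zeta-\Theta)\le-\delta$ there. Since $a$ and $\Delta(\zeta-\Theta)$ are bounded in $Q$, for small $\eta>0$ the function
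\[
\xi:=\zeta-\Theta-\eta\,(|x-x_0|^2+t_0-t)
\]
satisfies $\xi_t\le(a+\eta)\Delta\xi$ a.e.\ in $Q$. By elliptic regularity $\xi\in W^{2,1}_{N+1}(Q)\cap C(\overline Q)$.

The Aleksandrov--Krylov maximum principle \cite[Theorem 7.1]{Li} applies to subsolutions in this class of uniformly parabolic equations with bounded measurable coefficients. It says that $\xi$ attains its maximum on the parabolic boundary of $Q$. This is impossible, since $(x_0,t_0)$ is the only maximum point of $\xi$.
\end{proof}

Next we turn closeness of potentials into closeness of solutions, by a local form of Oleinik's classical argument (see \cite[Chapter 5]{V1}). Let $\zeta,\zeta_t,\Delta\zeta$ be locally bounded and let $\chi\in C_c^\infty(M\times(0,T))$. Mollifying in time and integrating by parts gives
\begin{align}
\iint\chi|\nabla\zeta|^2&=\iint\Big(\tfrac12\zeta^2\Delta\chi-\chi\zeta\Delta\zeta\Big),\label{id1}\\
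\iint\chi\,\zeta_t\Delta\zeta&=\iint\Big(\tfrac12\chi_t|\nabla\zeta|^2-\zeta_t\langle\nabla\chi,\nabla\zeta\rangle\Big).\label{id2}
\end{align}
We combine these identities with the elementary inequality
\begin{equation}\label{mon}
(\xi-\eta)(\xi^m-\eta^m)\ge2^{1-m}|\xi-\eta|^{m+1}.
\end{equation}

\begin{lem}\label{comp}
Suppose that the following holds on each relatively compact open subset of $M\times(0,T)$, for all large $n,k$. The functions $u_n$ are uniformly bounded distributional solutions of $u_t=\Delta(u^m)$, the continuous functions $Z_n$ converge uniformly, and
\[
\partial_t(Z_n-Z_k)=u_n^m-u_k^m,\qquad\Delta(Z_n-Z_k)=u_n-u_k .
\]
Then $u_n$ converges in $L^{m+1}_\loc$ to a distributional solution.
\end{lem}
\begin{proof}
Let $\zeta=Z_n-Z_k$ and let $n,k\to\infty$. By \eqref{id1}, $\nabla\zeta\to0$ in $L^2_\loc$. By \eqref{id2} and \eqref{mon}, $u_n-u_k\to0$ in $L^{m+1}_\loc$.
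\end{proof}

\subsection{The smoothing estimate}

\begin{pro}\label{apr}
Let $f\in L^\infty(M)$ and $z\in C_c^\infty(M)$. Let $u$ be a bounded solution on $(0,\infty)$ with datum $f+\Delta z$. Then \eqref{smooth} holds in the range of $t$ stated there, with $c,C$ depending only on $m$.
\end{pro}
\begin{proof}
Since $H+r$ satisfies \eqref{H}, we may take $r=0$. Put
\[
\alpha:=\|f\|_X,\qquad\beta:=\|z\|_Y,\qquad Z:=z+V_u,\qquad I(t):=\int_0^t\|u(s)\|_X^{m-1}\,ds .
\]
We have $Z_t-|u|^{m-1}\Delta Z=|u|^{m-1}f$. Lemma \ref{mp} with $\nu=p$ gives
\begin{equation}\label{a1}
\|Z(t)\|_Y\le e^{I(t)}\big(\beta+\alpha I(t)\big).
\end{equation}

For $\lambda>1$ let $u_\lambda(t):=\lambda u(\lambda^{m-1}t)$ and $Z_\lambda(t):=\lambda Z(\lambda^{m-1}t)$. Then $\partial_tZ_\lambda=u_\lambda^m$ and $u_\lambda=\lambda f+\Delta Z_\lambda$. So $\zeta:=Z_\lambda-Z$ solves
\[
\zeta_t-a\Delta\zeta=(\lambda-1)af,\qquad\zeta(0)=(\lambda-1)z,\qquad a=a(u_\lambda,u).
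\]
By \eqref{lin}, $a\le A(t)H$ with $\int_0^tA=J:=mI(t)+mI(\lambda^{m-1}t)$. Lemma \ref{mp} yields
\[
\|\zeta(t)\|_Y\le(\lambda-1)e^J(\beta+\alpha J).
\]
Dividing by $\lambda-1$ and letting $\lambda\to1$, we get almost everywhere
\begin{equation}\label{a2}
|Z+(m-1)\,t\,u^m|\le e^{2mI(t)}\big(\beta+2m\alpha I(t)\big)H^p .
\end{equation}

Fix $t$ with $I(t)\le1$ and let $Q:=\beta+\alpha I(t)$. By \eqref{a1} and \eqref{a2},
\begin{equation}\label{a3}
s\|u(s)\|_X^m+\|V_u(s)\|_Y\le CQ\qquad\text{for }0<s\le t .
\end{equation}
Integrating, $I(t)\le Ct^{1/m}Q^{(m-1)/m}$. Thus $Q\le\beta+C(t\alpha^m)^{1/m}Q^{(m-1)/m}$, and Young's inequality gives $Q\le C(\beta+t\alpha^m)$. With \eqref{a3}, this proves \eqref{smooth} as long as $I(t)\le1$. For the same $t$,
\[
I(t)^m\le CtQ^{m-1}\le C\big(t\beta^{m-1}+(t\alpha^{m-1})^m\big).
\]
If $c$ is small and $t<c(\alpha+\beta)^{1-m}$, the right-hand side is at most $2^{-m}$. Since $I$ is continuous and $I(0)=0$, it cannot reach $1$ in this range of times.
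\end{proof}

\subsection{Proof of the existence result}

\begin{proof}[Proof of Theorem \ref{exi}]
Let $f_n:=f\mathbf 1_{\{H\le n\}}$. Choose $z_n\in C_c^\infty(M)$ with $|z_n|\le|z|$ and $z_n\to z$ locally uniformly. Let $u_n$ be a bounded solution with datum $f_n+\Delta z_n$, and put $Z_n:=z_n+V_{u_n}$.

Fix a finite $T'<T$. Proposition \ref{apr}, with $r$ large, bounds $t\|u_n(t)\|_X^m+\|Z_n(t)\|_Y$ on $(0,T']$ uniformly in $n$. For $k>n$ the function $\zeta=Z_n-Z_k$ satisfies
\[
\zeta_t-a\Delta\zeta=a(f_n-f_k),\qquad 0\le a\le A(t)H,\qquad A(t):=C't^{-(m-1)/m},
\]
with $C'$ independent of $n,k$. Moreover
\[
|a(f_n-f_k)|\le n^{-1/2}\|f\|_XA(t)H^{p+1/2},\qquad \|H^{-p-1/2}(z_n-z_k)\|_\infty\to0 .
\]
By Lemma \ref{mp} with $\nu=p+1/2$, the sequence $Z_n$ converges locally uniformly on $M\times[0,T)$. Its limit $Z$ is continuous and $Z(0)=z$.

By Lemma \ref{comp}, $u_n$ converges to a distributional solution $u$, and $Z_t=u^m$. For each $t$ we also have $u_n(t)\to f+\Delta Z(t)=u(t)$ weakly$^*$. Hence $u$ is a tame solution with datum $f+\Delta z$, and $V_u=Z-z$. Estimate \eqref{smooth} passes to the limit for every $r$.
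\end{proof}

If $f$ and $z$ are bounded, the solution is global. Multiplying \eqref{smooth} by $r^p$ and letting $r\to\infty$ gives
\begin{equation}\label{flat}
\|u(t)\|_\infty^m\le C\big(\|f\|_\infty^m+t^{-1}\|z\|_\infty\big)\qquad\text{for all }t>0 .
\end{equation}

\section{Uniqueness and characterization of the data: proofs}\label{suni}

Lemma \ref{mp} gives uniqueness at once when $\|u(t)\|_X^{m-1}$ is integrable near $0$. Tameness contains no such bound, but we recover it by restarting the solution at small positive times.

\begin{proof}[Proof of Theorem \ref{uni}]
Let $u,v$ be tame solutions with the same datum. Assume first that $\|u(t)\|_X^{m-1}$ and $\|v(t)\|_X^{m-1}$ are integrable near $0$. By \eqref{int}, the function $\zeta:=V_u-V_v$ satisfies $\Delta\zeta=u-v$. Hence $\zeta_t=a(u,v)\Delta\zeta$ and $\zeta(0)=0$. Lemma \ref{mp} with $\nu=p$, applied on each $[0,T']\subset[0,T)$, gives $\zeta=0$. So $u=v$.

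It remains to show that every tame solution $u$ has this integrability. Fix $t_0\in(0,T)$. For $0<s<t_0$,
\[
u(s)=u(t_0)+\Delta z_s,\qquad z_s:=-\int_s^{t_0}u^m\,d\tau,\qquad\sup_s\|z_s\|_Y<\infty .
\]
Theorem \ref{exi} gives a tame solution $v_s$ with datum $u(s)$ such that $t\|v_s(t)\|_X^m\le C'$ on $(0,t_1)$. Here $C'$ and $t_1\in(0,T-t_0)$ do not depend on $s$. The first part of the proof applies to $v_s$ and $u(s+\cdot)$, so they coincide. Taking $t=s$ gives $\|u(2s)\|_X^m\le C'/s$ for small $s$. Thus $\|u(t)\|_X^{m-1}=O(t^{-(m-1)/m})$, which is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Letting $s\to0$ in \eqref{int} shows that $u$ has the datum
\[
u_0=u(t)-\Delta V_u(t)\in\mathcal Z .
\]
This decomposition gives the first inequality in \eqref{two}.

For the second, let $t\le1$. Consider any decomposition $u_0=f+\Delta z$ such that
\[
t\|f\|_X^m+\|z\|_Y\le L:=\mathcal K(1,u_0)+1 .
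\]
Then $t\|z\|_Y^{m-1}\le tL^{m-1}$ and $t\|f\|_X^{m-1}\le(tL^{m-1})^{1/m}$. If $t$ is small in terms of $L$, it follows that $t<c(\|f\|_X+\|z\|_Y)^{1-m}$. By uniqueness, $u$ then satisfies \eqref{smooth} with $r=0$. It remains to take the infimum over these decompositions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
A solution as in (a) is tame, hence unique, and $\|V_u(t)\|_Y=O(t^{1-m\theta})$. So (a) and (b) are equivalent by Theorems \ref{exi} and \ref{char}.

For $\phi\ne0$ write $P:=\|H^{p-1}\phi\|_1$ and $Q:=\|H^p\Delta\phi\|_1$. Put $s:=t^{1-(m-1)\theta}$. Condition (b) implies
\begin{equation}\label{dual}
|\langle u_0,\phi\rangle|\le C\big(t^{-\theta}P+t^{1-m\theta}Q\big)=Cs^{-\vartheta}(P+sQ)\qquad\text{for all }t\in(0,1].
\end{equation}
The choice $s=P/(P+Q)$ gives (c). Conversely, (c) implies \eqref{dual}, because both $P$ and $s(P+Q)$ are at most $P+sQ$.

Assume \eqref{dual}. The Hahn--Banach theorem in $L^1\times L^1$ gives $u_0=f_t+\Delta z_t$, where
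\[
|f_t|\le Ct^{-\theta}H^{p-1},\qquad |z_t|\le Ct^{1-m\theta}H^p\qquad\text{a.e.}
\]
Each difference $z_t-z_{t'}$ has locally bounded Laplacian, so it is continuous. Since $z_{t'}\to0$ in $L^\infty_\loc$ as $t'\to0$, the function $z_t$ is continuous as well. This proves (b).
\end{proof}

\section{Nonuniqueness and optimality: proofs}\label{sflex}

Until the proof of Corollary \ref{dich} we assume $\int_0^1g^m\,dt=\omega^*(1)=\infty$. In particular $g(t)\to\infty$ as $t\to0$.

We first build periodic solutions of the one-dimensional dual equation that start close to $1$ in $L^2$, tend to $0$, and have second derivative much smaller than $g$. We then transplant them to $M$. This allows us to remove any given compactly supported potential in an arbitrarily short time. Finally we superpose infinitely many such pieces and correct the error by Lemma \ref{mp}. Interactions between pieces are estimated by
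\begin{equation}\label{inter}
|(\xi+\eta)^m-\xi^m-\eta^m|\le(m+1)\,|\xi|\,(|\xi|+|\eta|)^{m-1}.
\end{equation}

\subsection{Periodic solutions on the line}
On $\R$, hypothesis \eqref{H} holds with $H=1+cy^2$ and $c$ small. So every bounded datum has a unique bounded solution $U$, which inherits the periods of the datum. We use two classical properties of these solutions \cite{BCP,V1}: they obey the comparison principle, and they attain their data in $L^1_\loc$.

\begin{lem}\label{per}
If $U$ is a bounded solution on $\R$ whose datum has period $\ell$ and mean $\kappa$, then
\[
\|U(t)\|_\infty\le C\big(|\kappa|+(\ell^2/t)^{\frac1{m-1}}\big)\qquad\text{for all }t>0,
\]
where $C$ depends only on $m$.
\end{lem}
\begin{proof}
By scaling we may take $\ell=1$. Write $U=\kappa+Z_{yy}$, with $Z$ periodic and $Z_t=U^m-\kappa^m$. Let $\mathcal I(t):=\int_0^1Z_y^2\,dy$. By \eqref{mon} and the inequality $\|Z_y\|_\infty\le\int_0^1|Z_{yy}|\,dy$,
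\[
\mathcal I'=-2\int_0^1(U-\kappa)(U^m-\kappa^m)\,dy\le-2^{2-m}\,\mathcal I^{\frac{m+1}2}.
\]
Hence $\operatorname{osc}Z(t)\le\mathcal I(t)^{1/2}\le Ct^{-1/(m-1)}$. Now apply \eqref{flat} starting from time $t/2$, with $f=\kappa$ and $z=Z(t/2)-\min Z(t/2)$.
\end{proof}

Let $\mathcal P$ be the space of $1$-periodic functions in $W^{2,\infty}(\R)$. For $F\in\mathcal P$, let $U$ be the bounded solution with datum $F''$ and put $S_tF:=F+V_U(t)$. Then $S_t$ is a semigroup on $\mathcal P$, and $\Phi(t)=S_tF$ satisfies
\[
\Phi_t=(\Phi_{yy})^m,\qquad\|\Phi_{yy}(t)\|_\infty\le\|F''\|_\infty .
\]
By uniqueness, $S_t$ is odd and commutes with adding constants. Also, for $\delta>0$ and $1/\ell\in\mathbb N$,
\begin{equation}\label{scal}
S_t\big[\delta F(\cdot/\ell)\big]=\delta\,\big(S_{t\delta^{m-1}\ell^{-2m}}F\big)(\cdot/\ell).
\end{equation}
If $w$ is continuous and periodic in $y$, with $w_t$ and $w_{yy}$ bounded, Lemma \ref{mp} with $\nu=0$ gives
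\begin{equation}\label{contr}
\|S_tF-w(t)\|_\infty\le\|F-w(0)\|_\infty+\int_0^t\|w_t-(w_{yy})^m\|_\infty\,d\tau .
\end{equation}
Taking $w$ constant shows that $\max S_tF$ is nonincreasing and $\min S_tF$ is nondecreasing. Their difference tends to $0$ by Lemma \ref{per}. So $S_tF$ converges uniformly, as $t\to\infty$, to a constant $E(F)\in[\min F,\max F]$. For real $\lambda,\kappa$ we have
\begin{equation}\label{E}
E(S_tF)=E(F),\quad E(\lambda F+\kappa)=\lambda E(F)+\kappa,\quad|E(F)-E(G)|\le\|F-G\|_\infty .
\end{equation}

The key point is that the defect
\[
d(F):=\int_0^1F\,dy-E(F)
\]
does not vanish identically. Indeed, take $F$ with $F''=2$ on $(0,\frac13)$ and $F''=-1$ on $(\frac13,1)$. Since $m>1$, for small $t>0$
\[
d(S_tF)-d(F)=\int_0^t\!\!\int_0^1U^m\,dy\,d\tau=\frac{2^m-2}3\,t+o(t)\ne0 .
\]
So $F$ or $S_tF$ has nonzero defect. Normalizing by \eqref{E}, we fix once and for all $\Psi\in\mathcal P$ with
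\[
\int_0^1\Psi\,dy=1,\qquad E(\Psi)=0 .
\]

\begin{pro}\label{casc}
For each $\eta\in(0,1)$ there is $F\in\mathcal P$ such that $\Phi(t):=S_tF$ satisfies, for all $t>0$,
\begin{gather}
\|\Phi(t)\|_\infty\le\|\Phi_y(t)\|_\infty\le\|\Phi_{yy}(t)\|_\infty\le C\eta\,g(t),\label{c1}\\
\|\Phi(t)\|_\infty\le\int_0^\infty\|\Phi_t\|_\infty\,d\tau\le C,\qquad\int_0^1|F-1|^2\,dy\le C\eta .\label{c2}
\end{gather}
The constant $C$ depends only on $m$ and $\omega$.
\end{pro}
\begin{proof}
\emph{Choice of the scales.} Let $D:=\|\Psi''\|_\infty$. Fix $L>0$ with $\|S_L\Psi\|_\infty\le1/4$, and set
\[
\Lambda:=4+4(m+1)(2D)^mL,\qquad A_j:=\Lambda^j .
\]
For $j\ge J$, with $J$ large, choose $s_j\in(0,1]$ such that $\eta g(s_j)=A_j$. Then $s_j\downarrow0$. Let $\ell_j$ be the integer power of $2$ with
\[
\ell_j^2\le A_j^{m-1}s_j<4\ell_j^2,
\]
and put $\delta_j:=A_j\ell_j^2$. The numbers $A_j^{m-1}s_j=\eta^m\omega(s_j)/A_j$ decrease by a factor of at least $4$ at each step. Hence $\ell_{j+1}\le\ell_j/2$, and we may assume $\ell_J\le1$. Furthermore
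\begin{equation}\label{del}
\delta_j\le A_j^ms_j\le4\delta_j,\qquad\delta_j\le\eta\,\omega(1),\qquad\sum_{j\ge J}\delta_j=\infty .
\end{equation}
The series diverges because $\int_{s_{j+1}}^{s_j}(\eta g)^m\,dt\le A_{j+1}^ms_j\le4\Lambda^m\delta_j$. Define
\[
\Psi_j:=\delta_j\Psi(\cdot/\ell_j),\qquad F_k:=\sum_{j=J}^k\Psi_j,\qquad F_{J-1}:=0 .
\]
Then $\|\Psi_k''\|_\infty=DA_k$ and $\|F_{k-1}''\|_\infty\le2DA_k/\Lambda$.

\emph{The defects add up.} Let $w(t):=S_tF_{k-1}+S_t\Psi_k$. By \eqref{inter},
\[
|w_t-(w_{yy})^m|\le\frac{(m+1)(2D)^mA_k^m}{\Lambda}\le\frac{A_k^m}{4L}.
\]
At the time $t=L\delta_k/A_k^m$, identity \eqref{scal} gives $\|S_t\Psi_k\|_\infty=\delta_k\|S_L\Psi\|_\infty\le\delta_k/4$. At that time \eqref{contr} therefore gives $\|S_tF_k-S_tF_{k-1}\|_\infty\le\delta_k/2$. By \eqref{E}, $|E(F_k)-E(F_{k-1})|\le\delta_k/2$. Since $\Psi_k$ has mean $\delta_k$,
\[
\tfrac12\delta_k\le d(F_k)-d(F_{k-1})\le\tfrac32\delta_k .
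\]
By \eqref{del} there is a first index $n$ with $d(F_n)\ge1$. It satisfies
\begin{equation}\label{stop}
1\le d(F_n)\le1+C\eta,\qquad\sum_{j=J}^n\delta_j\le2d(F_n)\le C .
\end{equation}
We take $F:=F_n-E(F_n)$.

\emph{The initial value.} We have $F-d(F_n)=\sum_{j=J}^n\delta_jh_j$, where $h_j:=\Psi(\cdot/\ell_j)-1$. Let $i\le j$. On each interval of length $\ell_j$, the function $h_j$ has mean zero and $h_i$ oscillates by at most $C2^{i-j}$. So $|\int_0^1h_ih_j\,dy|\le C2^{i-j}$, and
\[
\int_0^1|F-d(F_n)|^2\,dy\le C\Big(\max_j\delta_j\Big)\sum_{j=J}^n\delta_j\le C\eta .
\]
With \eqref{stop}, this proves the last bound in \eqref{c2}.

\emph{The size of the solution.} Let $U:=\Phi_{yy}$ and $J\le k\le n$. The datum $F''$ lies between the two functions $(F_n-F_{k-1})''\pm DA_k$. These have period $\ell_k$ and mean $\pm DA_k$. By comparison and Lemma \ref{per}, $\|U(t)\|_\infty\le CA_k$ for $t\ge s_k$. In addition, $F''$ is bounded by $2DA_n$, and it has period $\ell_J$ and mean zero. Therefore
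\[
\|U(t)\|_\infty\le C\begin{cases}
A_n & \text{if }t\le s_n,\\
A_{k-1} & \text{if }s_k\le t\le s_{k-1},\ J<k\le n,\\
A_J\,(s_J/t)^{\frac1{m-1}} & \text{if }t\ge s_J .
\end{cases}
\]
In each case the right-hand side is at most $C\eta g(t)$, because $g$ is nonincreasing and $t^{1/m}g(t)$ is nondecreasing. The same bounds, with \eqref{del} and \eqref{stop}, give
\[
\int_0^\infty\|\Phi_t\|_\infty\,dt=\int_0^\infty\|U\|_\infty^m\,dt\le C\sum_{j=J}^nA_j^ms_j\le C .
\]
Finally $E(F)=0$, so $\Phi(t)\to0$ as $t\to\infty$, which completes \eqref{c2}. For the same reason $\Phi(t)$ vanishes somewhere in each period, and so does $\Phi_y(t)$ by periodicity. This completes \eqref{c1}.
\end{proof}

\subsection{Transplantation to the manifold}
Multiplying $\Phi$ by an amplitude changes its time scale. We compensate for this exactly by adapting the local frequency to the amplitude.

\begin{pro}\label{block}
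Let $b\in C_c(M)$, $1\le q<\infty$ and $\eps,\tau>0$. There is $P\in C_c(M\times[0,\infty))$, vanishing for $t\ge\tau$ and with $P_t,\Delta P$ bounded, such that
\begin{gather}
|\Delta P|\le\eps g(t),\qquad|P_t-(\Delta P)^m|\le\eps g(t)^{m-\frac12},\qquad\|P(0)-b\|_q\le\eps,\label{b1}\\
\int_0^\infty\|P_t\|_{L^q(K)}\,dt\le C\|b\|_{L^q(K)}\qquad\text{for all measurable }K\subset M .\label{b2}
\end{gather}
The constant $C$ depends only on $m$ and $\omega$.
\end{pro}
\begin{proof}
By Vitali's covering theorem, the open set $\{b\ne0\}$ contains finitely many disjoint closed geodesic balls that cover it up to arbitrarily small measure. We can take their radii smaller than the injectivity radii at the centres, and so small that $b$ is nearly constant on each ball. Let $\rho_i$ be the distance from the $i$-th centre and $R_i$ the radius. We thus find a function
\[
b_0=\sum_i\pm\,\alpha_i(\rho_i),\qquad|b_0|\le|b|,\qquad\|b-b_0\|_q\le\eps/2,
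\]
where $\alpha_i\in C_c^\infty((0,R_i))$ is nonnegative and $\{\alpha_i>0\}$ is an interval. On this interval choose $\varphi_i$ with
\[
\varphi_i'=\alpha_i^{-\frac{m-1}{2m}} .
\]
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,\tau/2]$ and $\chi=0$ on $[\tau,\infty)$. With $\Phi$ from Proposition \ref{casc}, define
\[
P:=\chi(t)\sum_i\pm\,W_i,\qquad W_i:=\alpha_i(\rho_i)\,\Phi(\varphi_i(\rho_i),t),
\]
where $W_i:=0$ wherever $\alpha_i(\rho_i)=0$. The $W_i$ have disjoint supports. We show that $P$ has the required properties if $\eta$ is small. Below, $C'$ may depend on $b_0$ and $\tau$, but not on $\eta$.

Drop the index $i$. Where $\alpha>0$ we have $\alpha(\varphi')^2=\alpha^{1/m}$ and $\alpha\varphi''=-\frac{m-1}{2m}\alpha'\varphi'$. Therefore
\begin{gather*}
W_t=\big(\alpha^{1/m}\Phi_{yy}\big)^m,\qquad\Delta W=\alpha^{1/m}\Phi_{yy}+R,\\
R:=\Big(\tfrac{3m+1}{2m}\,\alpha'\varphi'+\alpha\varphi'\Delta\rho\Big)\Phi_y+(\alpha''+\alpha'\Delta\rho)\,\Phi .
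\end{gather*}
As $\alpha$ is smooth and nonnegative, $|\alpha'|\le C'\alpha^{1/2}$. So the coefficients in $R$ are bounded. Both $W$ and $W_\rho=\alpha'\Phi+\alpha\varphi'\Phi_y$ tend to $0$ at the ends of the interval $\{\alpha>0\}$. Hence the formula for $\Delta W$, extended by zero, holds on $M$ in the sense of distributions. In particular $P_t$ and $\Delta P$ are bounded.

By \eqref{c1}, \eqref{c2} and the interpolation inequality $\|\Phi_y\|_\infty^2\le4\|\Phi\|_\infty\|\Phi_{yy}\|_\infty$,
\[
|R|\le C'\min\{\eta g,(\eta g)^{1/2}\},\qquad|\Delta P|\le C'\eta g .
\]
For $t\le\tau/2$, \eqref{lin} then gives $|P_t-(\Delta P)^m|\le C'(\eta g)^{m-1/2}$. For $\tau/2\le t\le\tau$, \eqref{c1} gives $|P_t|+|\Delta P|^m\le C'\eta$. So the first two bounds in \eqref{b1} hold for small $\eta$.

As $\eta\to0$, the functions $F=\Phi(0)$ stay bounded and tend to $1$ locally in measure, by \eqref{c2}. Each $\varphi_i$ is a diffeomorphism onto its image, so $P(0)\to b_0$ in $L^q$ by dominated convergence. This gives the third bound. Finally,
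\[
|P_t|\le|b|\big(\|\Phi_t\|_\infty+|\chi'|\,\|\Phi\|_\infty\big),
\]
and \eqref{b2} follows from \eqref{c2}.
\end{proof}

\subsection{Proof of the nonuniqueness results}

\begin{proof}[Proof of Theorem \ref{flex}]
We may assume $\eps<1$. Let $\bar u_0\in L^\infty(M)$ be the datum of $\bar u$. If \eqref{f3} is not required, put $q=1$.

\emph{Step 1: approximation of the datum.} There are $v_n\in C_c(M)$, with $v_0=0$, such that
\begin{equation}\label{vn}
\Delta v_n\to u_0-\bar u_0\ \text{ in }\mathcal D'(M),\qquad\|v_n-v_{n-1}\|_q\to0 .
\end{equation}
To get the first property, approximate $u_0-\bar u_0$ by smooth functions, solve the corresponding Poisson equations on a smooth exhaustion, and cut off near the boundary. To get the second, insert enough equally spaced points in each segment $[v_{n-1},v_n]$.

If \eqref{f3} is required, then $u_0-\bar u_0=\Delta v$ with $v\in L^q_\loc$, by the observation following the theorem. In this case we start from a sequence that converges to $v$ in $L^q_\loc$ so fast that
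\begin{equation}\label{bv}
\sum_n\|v_n-v_{n-1}\|_{L^q(K)}<\infty\qquad\text{for every compact }K .
\end{equation}
Inserting points does not change these sums.

\emph{Step 2: an approximate solution.} Let $\eps_n:=2^{-n}\eps$. Fix $\tau_0\in(0,\eps]$ with $g(\tau_0)\ge1$. For $n\ge1$, suppose that $P_1,\dots,P_{n-1}$ have been chosen, and put
\[
b_n:=v_n-\sum_{k<n}P_k(0),\qquad\tilde u_{n-1}:=\bar u+\sum_{k<n}\Delta P_k,\qquad L_n:=\|\tilde u_{n-1}\|_\infty .
\]
Choose $\tau_n\in(0,\tau_{n-1}/2]$ so small that, for $0<t\le\tau_n$,
\begin{equation}\label{tau}
(m+1)L_n\big(L_n+g(t)\big)^{m-1}\le\eps_ng(t)^{m-\frac12},\qquad\Big\|\sum_{k<n}\big(P_k(t)-P_k(0)\big)\Big\|_q\le\eps_n .
\end{equation}
Let $P_n$ be given by Proposition \ref{block} for $b_n,\eps_n,\tau_n$. For $t>0$ set
\[
\tilde w:=\sum_nP_n,\qquad\tilde u:=\bar u+\Delta\tilde w,\qquad e:=\tilde w_t-\tilde u^m+\bar u^m=\sum_n\big(\partial_tP_n-\tilde u_n^m+\tilde u_{n-1}^m\big).
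\]
These sums are finite away from $t=0$. By \eqref{inter}, \eqref{b1} and \eqref{tau},
\begin{equation}\label{res}
\|\tilde u(t)\|_\infty\le\|\bar u\|_\infty+\eps g(t),\qquad|e|\le2\eps\,g(t)^{m-\frac12}\,\mathbf 1_{\{t\le\tau_1\}} .
\end{equation}
Let $\mathcal E(t)$ be the integral over $(0,t)$ of this bound for $|e|$. We have $g(s)\le(t/s)^{1/m}g(t)$ for $s\le t$, and $g\ge1$ on $(0,\tau_1]$. Hence $\mathcal E$ is finite, $\mathcal E(0+)=0$, and
\begin{equation}\label{err}
\mathcal E(t)\le4m\eps\,t\,g(t)^{m-\frac12},\qquad\mathcal E(t)\le4m\eps\,\omega(\min\{t,1\}).
\end{equation}

By construction $\|\sum_{k\le n}P_k(0)-v_n\|_q\le\eps_n$. Consequently
\begin{equation}\label{bn}
\|b_n-(v_n-v_{n-1})\|_q\le\eps_{n-1}.
\end{equation}
For $\tau_{n+1}\le t\le\tau_n$ we have $\tilde w(t)=\sum_{k\le n}P_k(t)$, and \eqref{b2} gives $\|P_n(t)\|_q\le C\|b_n\|_q$. So, by \eqref{tau},
\[
\|\tilde w(t)-v_{n-1}\|_q\le\eps_n+\eps_{n-1}+C\|b_n\|_q .
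\]
By \eqref{vn} and \eqref{bn}, the right-hand side tends to $0$ and
\begin{equation}\label{dat}
\tilde u(t)\to u_0\quad\text{in }\mathcal D'(M)\text{ as }t\to0 .
\end{equation}

\emph{Step 3: the exact solution.} For $s>0$ let $u_s$ be the bounded solution on $(s,\infty)$ with datum $\tilde u(s)$ at time $s$. Put
\[
w_s(t):=\tilde w(s)+\int_s^t(u_s^m-\bar u^m)\,d\tau,\qquad\text{so that}\quad u_s=\bar u+\Delta w_s .
\]
The difference $\zeta=w_s-\tilde w$ vanishes at time $s$ and solves $\zeta_t-a(u_s,\tilde u)\Delta\zeta=-e$. Lemma \ref{mp} with $\nu=0$ gives
\begin{equation}\label{close}
\|w_s(t)-\tilde w(t)\|_\infty\le\mathcal E(t)\qquad\text{for }t\ge s .
\end{equation}
For $s'<s$, the same lemma applied to $w_{s'}-w_s$ from time $s$ on gives
\[
\|w_{s'}(t)-w_s(t)\|_\infty\le\mathcal E(s)\qquad\text{for }t\ge s .
\]
Thus $w_s$ converges as $s\to0$ to a function $w$, uniformly away from $t=0$.

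For $t\ge2s$, apply \eqref{flat} starting from time $t/2$, with $f=\tilde u(t/2)$ and $z=(w_s-\tilde w)(t/2)$. By \eqref{res}, \eqref{err} and \eqref{close},
\begin{equation}\label{ub}
\|u_s(t)\|_\infty^m\le C\big(\|\bar u\|_\infty^m+\eps g(t)^m\big),
\end{equation}
where $C$ depends only on $m$. By Lemma \ref{comp}, $u:=\bar u+\Delta w$ is a solution on $(0,\infty)$, and $w_t=u^m-\bar u^m$. The bounds \eqref{close} and \eqref{ub} pass to the limit.

By \eqref{close} and \eqref{dat}, $u$ has datum $u_0$. For $t\ge\eps$ we have $\tilde w(t)=0$, hence $\|w(t)\|_\infty\le4m\eps\,\omega(1)$. Running the construction with a smaller $\eps$ gives \eqref{f1} and \eqref{f2}.

\emph{Step 4: proof of \eqref{f3}.} Let $K$ be compact. By \eqref{b2}, \eqref{bv} and \eqref{bn}, $\tilde w_t\in L^1((0,1);L^q(K))$. The same is then true of $\tilde u^m=\tilde w_t+\bar u^m-e$. It remains to treat $|u-\tilde u|^m$.

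Let $\zeta:=w-\tilde w$, so that $\Delta\zeta=u-\tilde u$ and $\zeta_t+e=u^m-\tilde u^m$. Fix a small $t$ and write $G:=g(t)\ge1$. Constants below do not depend on $t$. We have $tG^m\le C$, and on $M\times(t/4,4t)$
\[
|\Delta\zeta|\le CG,\qquad|\zeta_t|\le CG^m,\qquad|e|\le CG^{m-\frac12},\qquad|\zeta|\le CtG^{m-\frac12}.
\]
Let $K'$ be a compact neighbourhood of $K$. Identity \eqref{id1} gives
\[
\int_{t/2}^{3t}\!\int_{K'}|\nabla\zeta|^2\,d\mu\,d\tau\le Ct^2G^{m+\frac12}.
\]
Now use \eqref{id2} with a cut-off $\chi\ge0$ that equals $1$ on $K\times[t,2t]$ and is supported in $K'\times[t/2,3t]$, with $\chi+|\nabla\chi|+t|\chi_t|\le C$. Together with \eqref{mon} and the Cauchy--Schwarz inequality, it gives
\[
\int_t^{2t}\!\!\int_K|u-\tilde u|^{m+1}\,d\mu\,d\tau\le CtG^{m+\frac12}+CtG^m\big(tG^{m+\frac12}\big)^{\frac12}\le CtG^{m+\frac12}.
\]
The function $\xi:=|u-\tilde u|/G$ is bounded by $C$ on $K\times(t,2t)$. By H\"older's inequality,
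\[
\int_t^{2t}\!\!\int_K\xi^{mq}\le C\int_t^{2t}\!\!\int_K\xi\le Ct\,G^{-\frac1{2(m+1)}} .
\]
Put $\kappa:=1/(2q(m+1))$. One more application of H\"older's inequality, in time, yields
\[
\int_t^{2t}\big\||u-\tilde u|^m\big\|_{L^q(K)}\,d\tau\le CtG^{m-\kappa}\le Ct^{\kappa/m}.
\]
Summing over $t=2^{-j}$ proves \eqref{f3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
(i) A solution in $\mathcal S_\omega$ is tame and satisfies
\[
t\|u(t)\|_X^m+\|V_u(t)\|_Y=O(\omega^*(t)).
\]
All the claims then follow from Theorems \ref{exi}, \ref{uni} and \ref{char}.

(ii) Fix $\phi\in C_c^\infty(M)$ with $\int_M\phi\,d\mu=1$, and $\eps\in(0,1)$ with $\eps\|\Delta\phi\|_1<1/2$. Apply Theorem \ref{flex} with $\bar u\equiv j$, for each $j\in\mathbb N$. By \eqref{f1} the resulting solutions belong to $\mathcal S_\omega$. By \eqref{f2} they are pairwise different at $t=1$.
\end{proof}

\end{document}
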